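\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conjA}{Conjecture~A}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{example}{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}^{\dagger}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rl}{\mathcal{R}_{\log}}
\newcommand{\RL}{\mathcal{R}_{L,\log}}
\newcommand{\Kx}{K[\![x]\!]}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{An elementary proof of the rationality and continuity\\ of the logarithmic growth filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ohkubo's theorem that the log-growth filtration of a $p$-adic differential equation with a Frobenius structure is rational and right continuous. It uses the slope filtration over the Amice field and the ultrametric inequality, and it needs no extension of the Robba ring. A further argument with one seminorm proves the rest of Chiarellotto--Tsuzuki's conjecture, for any number of Frobenius slopes.
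\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $(0,p)$, and let
\[
Dy=\frac{d^ny}{dx^n}+a_{n-1}\frac{d^{n-1}y}{dx^{n-1}}+\dots+a_0y=0
\]
be a differential equation in which the $a_i\in\Kx$ have bounded coefficients. Suppose that all its formal solutions converge for $|x|<1$. The space $\Sol(D)$ of these solutions is filtered by logarithmic growth (log-growth):
\[
\Sol_{\lambda}(D):=\Bigl\{y\in\Sol(D);\ \sup_{|x|=e^{-r}}|y(x)|=O(r^{-\lambda})\text{ as }r\downarrow0\Bigr\}.
\]
This filtration goes back to Dwork, who showed that $\Sol_{n-1}(D)=\Sol(D)$ (\cite{Dwo}). For the hypergeometric equation of the Legendre family, he found that it is determined by the slopes of Frobenius (\cite{book}). The later work on this phenomenon runs as follows.

\begin{itemize}
\item Chiarellotto and Tsuzuki (\cite{CT}, \cite{CT2}) stated a conjecture in two parts. The first is:
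\begin{conjA}
If $D$ has a Frobenius structure, then $\Sol_{\bullet}(D)$ jumps only at rational numbers, and $\Sol_{\lambda}(D)=\bigcap_{\mu>\lambda}\Sol_{\mu}(D)$ for every real $\lambda$.
\end{conjA}
The second says that $\Sol_\bullet(D)$ is a shift of the Frobenius slope filtration when $D$ is ``pure of bounded quotient'' (PBQ). They settled the case of rank $2$, and the analogous conjecture at the generic point.

\item Nakagawa (\cite{Nak}) determined the log-growth of solutions of scalar Frobenius equations, under a hypothesis on the Newton polygon.

\item Ohkubo (\cite{Ohk}) proved Conjecture~A, and proved the second part when there are at most two generic slopes. He works over Kedlaya's analytic rings attached to an algebraic closure of a Laurent series field. There he constructs a special cyclic vector and extends Nakagawa's estimates to the resulting scalar equation.

\item Ohkubo (\cite{Ohk2}) later proved the second part in general and deduced Conjecture~A from it again. This proof embeds the Robba ring in the extended Robba ring of Hahn series. It relies on a linear disjointness property of the embedding, on Liu's form of de Jong's reverse filtration (\cite{dJ}, \cite{Liu}), and on a slope criterion for the PBQ condition.
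\end{itemize}

The purpose of this paper is to give a simpler proof of the following result of \cite{Ohk}.

\begin{mthm}[Theorem~\ref{thm:main}~(i)]
Conjecture~A holds for every $D$.
\end{mthm}

We also reprove the second part of the conjecture in full (Theorem~\ref{thm:main}~(ii)). As in \cite{Ohk} and \cite{Ohk2}, we allow coefficients in the bounded Robba ring $\Ed$ and solutions involving $\log x$. The theorems are Ohkubo's, and our contribution is the proof. It uses no cyclic vector, no extended Robba ring and no reverse filtration. The only structure theorem needed for the Main Theorem is the slope filtration over a complete discretely valued field.

\subsection*{Strategy of proof}

We keep the Frobenius equation as a first order system $y=B\sigma(y)$, with $B$ invertible over $\Ed$. Over the completion $\E$ of $\Ed$, the slope filtration makes $B$ block triangular. This shape need not descend to $\Ed$. But we only need the diagonal blocks to be pure and the other blocks to be small. That is an open condition, so it can be achieved over $\Ed$ (\S~\ref{sec:basis}).

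The system now carries the size of $y$ on the circle $|x|=e^{-r}$ to its size on $|x|=e^{-r/q}$. Among the blocks of $y$ that are ever the largest near the boundary, take the one of highest slope $s$. Once it is the largest, it stays so at every later step, and each step multiplies its size by $q^se^{O(r)}$. So $y$ has log-growth exactly $s$ (\S~\ref{sec:Frob}). The Main Theorem follows in a few lines (\S~\ref{subsec:i}).

For the second part we must identify $s$. If $f$ is the solution under study, then $\limsup_{r\downarrow0}r^s|f(\cdot)|_r$ extends to a seminorm on the generic fiber, and the quotient by its kernel is bounded. The PBQ condition then forces $s$ to be the highest slope (\S~\ref{subsec:quot}).

Several of these ideas have precedents. Following a dominant component is the classical method behind Poincar\'e's theorem on linear recurrences and its versions for systems (\cite{Poi}, \cite{MN}). The iteration $r\mapsto r/q$ and the comparison of dominant terms are used for scalar equations in \cite{CT}, \cite{Nak} and \cite{Ohk}. Approximation by overconvergent elements is used for cyclic vectors in \cite[\S~5]{Ohk}. Cutting out a bounded quotient by a seminorm is an idea of Robba (\cite{Rob}); here the seminorm comes from a solution on the special disc.

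\section{Summary of notation}

\subsection{Coefficient rings}

\begin{description}
\item[$K$:] a complete discretely valued field of characteristic $(0,p)$, with $|p|=p^{-1}$.
\item[$q,\sigma$:] a power $q>1$ of $p$, and an isometric endomorphism $\sigma$ of $K$ lifting the $q$-th power map of the residue field.
\item[$L$:] a complete discretely valued extension of $K$ with algebraically closed residue field, to which $\sigma$ is extended as such a lift. One may take the completed maximal unramified extension of $\varinjlim_\sigma K$. This field is needed only for Theorem~\ref{thm:main}~(ii).
\end{description}

\subsection{Rings of functions}

For $g=\sum_{i\in\mathbb{Z}}a_ix^i$ and $r\ge0$, put $|g|_r:=\sup_i|a_i|e^{-ri}$. The norm of a vector or a matrix is the largest norm of an entry. ``For small $r$'' means for all $r$ in some interval $(0,r_0]$.

\begin{description}
\item[$\R$:] the Robba ring, consisting of the series over $K$ that converge on some annulus $e^{-r_0}\le|x|<1$. The norms $|\cdot|_r$ are multiplicative where the series converge.
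\item[$\Ed$:] the field of those $g\in\R$ with $|g|_0<\infty$.
\item[$\E$:] the Amice field, which is the completion of $\Ed$ for the discrete absolute value $|\cdot|_0$.
\item[$\Rl$:] the polynomial ring $\R[\ell]$, where $\ell$ stands for $\log x$. For small $r$ we put $|\sum_jg_j\ell^j|_r:=\max_j|g_j|_r\,r^{-j}$.
\item[$\Fil_\lambda$:] the set of $g\in\Rl$ with $|g|_r=O(r^{-\lambda})$ as $r\downarrow0$. It is zero for $\lambda<0$, and it equals $\bigoplus_{0\le j\le\lambda}(\R\cap\Fil_{\lambda-j})\ell^j$.
\item[$K\{x\}$:] the ring $\R\cap\Kx$ of analytic functions on $|x|<1$. We put $\Kx_\lambda:=K\{x\}\cap\Fil_\lambda$. Thus $\Kx_0$ is the ring of power series with bounded coefficients.
\item[$\partial$:] the derivation $d/dx$, with $\partial\ell=1/x$.
\item[$\sigma$:] the extension of $\sigma$ to these rings given by $\sigma(x)=ux^q$ and $\sigma(\ell)=q\ell+\log u$. Here $u\in\Ed$ is fixed and $|u-1|_0<1$, so that $\log u\in\Ed$. When working over $\Kx_0$, we require $\sigma(x)\in\Kx_0$.
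\item[$\RL$:] the ring $\Rl$ formed over $L$, with the same $u$.
\end{description}

\subsection{Filtrations}

For an increasing filtration $V_\bullet$ of a finite dimensional vector space, indexed by $\mathbb{R}$, put $V_{\lambda-}:=\bigcup_{\mu<\lambda}V_\mu$ and $V_{\lambda+}:=\bigcap_{\mu>\lambda}V_\mu$. A \emph{break} is a number $\lambda$ with $V_{\lambda-}\ne V_{\lambda+}$. The filtration is \emph{rational} if its breaks lie in $\mathbb{Q}$, and \emph{right continuous} if $V_\lambda=V_{\lambda+}$ for all $\lambda$.

\section{Chiarellotto--Tsuzuki's conjecture and main theorem}

This section contains the definitions and all the standard facts that we quote.

\subsection{$\sigma$-modules}\label{subsec:phi}

A \emph{$\sigma$-module} is a finite free module with a $\sigma$-semilinear endomorphism $\varphi$ that takes bases to bases. Over a field, $\varphi$-stable subspaces and the quotients by them are again $\sigma$-modules. We write a basis as a column $v$, so that $v=B\varphi(v)$ for an invertible matrix $B$. To \emph{pass to a power} is to replace $(\sigma,\varphi,q)$ by $(\sigma^h,\varphi^h,q^h)$ for some $h\ge1$.

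Let the base be $K$, $L$ or $\E$. A $\sigma$-module is \emph{pure of slope $s$} if, after passing to a power, it has a basis for which
\begin{equation}\label{eq:pure}
|B|=|B^{-1}|^{-1}=q^s.
\end{equation}
Then $s\in\mathbb{Q}$, and \eqref{eq:pure} persists for further powers. Moreover, $\varphi$ multiplies the supremum norm attached to this basis by $q^{-s}$.

\begin{description}
\item[Slope filtration] (\cite[\S~2]{CT}, \cite[Chapter~14]{pde}). Every $\sigma$-module $P$ has a unique filtration $0=P_0\subsetneq\dots\subsetneq P_k=P$ by $\sigma$-submodules such that $P_i/P_{i-1}$ is pure of slope $s_i$ and $s_1<\dots<s_k$. The $s_i$ are the \emph{slopes} of $P$, and $S_\lambda(P)$ denotes the sum of the $P_i$ with $s_i\le\lambda$. Slopes are unchanged by passing to a power and by extending the base field, and they add in tensor products. A non-zero quotient of a pure module is pure of the same slope.
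\item[Dieudonn\'e--Manin theorem] (\cite[14.6.3, 14.6.4]{pde}). If $\mu$ is a slope of a $\sigma$-module over $L$, then there are an integer $h\ge1$ with $h\mu\in\mathbb{Z}$ and a vector $w\ne0$ with $\varphi^h(w)=q^{h\mu}w$.
\end{description}

For $M$ over $\Kx_0$ or $\Ed$, the slopes of $M_\E:=\E\otimes M$ are the \emph{generic slopes} of $M$.

\subsection{Log-growth filtration}\label{subsec:fil}

A \emph{$(\sigma,\nabla)$-module} is a $\sigma$-module $M$ with an additive operator $\partial$ such that
\[
\partial(am)=\partial(a)m+a\,\partial m,\qquad \partial\varphi(m)=\partial(\sigma(x))\,\varphi(\partial m).
\]
The connection is $\nabla m=\partial m\,dx$. We consider two cases:
\begin{enumerate}
\item[(I)] $M$ is defined over $\Kx_0$, and $A:=K\{x\}$;
\item[(II)] $M$ is defined over $\Ed$, $A:=\Rl$, and $M$ is solvable in $A$.
\end{enumerate}
Solvable means that $V(M):=(A\otimes M)^{\partial=0}$ has $K$-dimension equal to the rank of $M$. In case (I) this is automatic, by Dwork's trick. A \emph{solution} of $M$ is a linear map $f:M\to A$ commuting with $\partial$. The solutions form a $\sigma$-module $\Sol(M)=V(M^\vee)$ over $K$, dual to $V(M)$, whose Frobenius is determined by
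\begin{equation}\label{eq:sol}
(\varphi f)(\varphi m)=\sigma(f(m))
\end{equation}
(see \cite[\S~4.2]{CT} and \cite[\S~5]{Ohk2} for this setting). The \emph{special log-growth filtration} is given, in two dual forms, by
\[
\Sol_\lambda(M):=\{f\in\Sol(M);\ f(M)\subset\Fil_\lambda\},\qquad V(M)^\lambda:=\Sol_\lambda(M)^\perp .
\]

\begin{example}
The operator $D$ of the introduction defines the module $M$ over $\Kx_0$ with basis $m,\partial m,\dots,\partial^{n-1}m$ and relation $Dm=0$. A Frobenius structure on $D$ is a map $\varphi$ making $M$ a $(\sigma,\nabla)$-module. Since $\Kx_\lambda$ is stable under $\partial$, the map $f\mapsto f(m)$ identifies $\Sol_\lambda(M)$ with $\Sol_\lambda(D)$.
\end{example}

\subsection{Bounded quotient}\label{subsec:bq}

This subsection is used only for Theorem~\ref{thm:main}~(ii). Let $P$ be a module with connection over $\E$, with basis $v$. Define matrices $G_i$ by $\partial^iv/i!=G_iv$, and let
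\[
\tau:\E\to\E[\![z]\!],\qquad a\mapsto\sum_{i\ge0}\frac{\partial^ia}{i!}z^i
\]
be the Taylor expansion at Dwork's generic point. The fundamental solution matrix of $P$ on the generic disc is $Y:=\sum_iG_iz^i$; it is characterized by
\begin{equation}\label{eq:Y}
dY/dz=\tau(G_1)Y,\qquad Y(0)=1.
\end{equation}
We call $P$ \emph{bounded} if $\sup_i|G_i|_0<\infty$. This does not depend on $v$.

Now let $P$ be a $(\sigma,\nabla)$-module over $\E$. Its slope filtration is stable under $\partial$ (\cite[6.2]{CT}). By a theorem of Robba, there is a smallest $\partial$-stable subspace $P^0$ such that $P/P^0$ is bounded, and $P^0$ is stable under $\varphi$ (\cite[\S~4.1]{CT}).

\begin{dfn}[\cite{CT2}]
A $(\sigma,\nabla)$-module $M$ over $\Kx_0$ or $\Ed$ is \emph{PBQ} if $M_\E/M_\E^0$ is pure.
\end{dfn}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $M\ne0$ be a $(\sigma,\nabla)$-module as in \textup{(I)} or \textup{(II)}, and let $\lmax$ be its highest generic slope.
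\begin{enumerate}
\item The filtration $\Sol_\bullet(M)$ is rational and right continuous. Each break is the sum of a generic slope of $M$ and a slope of $\Sol(M)$.
\item For every $\lambda\in\mathbb{R}$, we have $S_{\lambda-\lmax}(\Sol(M))\subset\Sol_\lambda(M)$. Equality holds if $M$ is PBQ.
\end{enumerate}
\end{thm}

Taking orthogonals gives the usual formulation: $V(M)^\bullet$ is rational and right continuous, and $V(M)^\lambda=S_{\lambda-\lmax}(V(M^\vee))^\perp$ when $M$ is PBQ. Case (I) is the conjecture $\mathbf{LGF}_{\Kx_0}$ of \cite[2.5]{CT2}. The theorem contains \cite[Theorems~3.7 and~4.19]{Ohk}, where the equality in (ii) is restricted to at most two generic slopes. The equations with nilpotent singularities of \cite[\S~4.4]{Ohk} have all their solutions in $K\{x\}[\ell]$, so they fall under case (II).

\section{Gauss norms near the boundary}

The following routine estimates hold over $K$ and equally over $L$. For (i), compare \cite[Lemma~2.6]{Nak}.

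\begin{lem}\label{lem:norm}
Let $a\in\Ed$, $g\in\Rl$ and $n\ge0$.
\begin{enumerate}
\item There is an integer $d$ such that $|a|_r=|a|_0\,e^{-dr}$ for small $r$.
\item $|\sigma(g)|_r=|g|_{qr}$ for small $r$.
\item $|\partial^ng/n!|_r\le e^{nr}|g|_r$ for small $r$.
\end{enumerate}
In particular, $\Fil_\lambda$ is an $\Ed$-subspace of $\Rl$ stable under $\sigma$ and $\partial$.
\end{lem}

\begin{proof}
(i) Let $a=\sum a_ix^i\neq0$, and let $d$ be the least index with $|a_d|=|a|_0$. Dividing by $a_dx^d$, we may assume $d=0$ and $a_0=1$. We need $|a_i|e^{-ri}\le1$ for all $i$. This is clear for $i\ge0$. If $a$ converges on $|x|=e^{-r_1}$, then for all but finitely many $i<0$ it holds whenever $r\le r_1$. For the remaining $i<0$ it holds for small $r$, since $|a_i|<1$.

(ii) By (i), $\theta:=\max\{|u-1|_r,\ qr|\log u|_r\}$ is less than $1$ for small $r$. We have $\sigma(x^i\ell^j)=u^ix^{qi}(q\ell+\log u)^j$ and $|q\ell|_r=(qr)^{-1}$. Hence
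\[
|\sigma(x^i\ell^j)-x^{qi}(q\ell)^j|_r\le\theta\,|x^i\ell^j|_{qr}.
\]
So for $g=\sum a_{ij}x^i\ell^j$, the element $\sigma(g)$ lies within $\theta|g|_{qr}$ of $\sum\sigma(a_{ij})x^{qi}(q\ell)^j$. The norm $|\cdot|_r$ of this last sum is $|g|_{qr}$.

(iii) For $g\in\R$, use $\partial^nx^i/n!=\binom{i}{n}x^{i-n}$. For $g=\ell^j$ and $n\ge1$, note that $x^n\partial^ng/n!$ lies in $\mathbb{Q}[\ell]$ and has degree less than $j$. The Leibniz rule gives the general case.
\end{proof}

\section{Almost diagonal basis}\label{sec:basis}

\begin{lem}\label{lem:basis}
Let $M\ne0$ be a $\sigma$-module over $\Ed$ with generic slopes $s_1<\dots<s_k$. After passing to a power, $M$ has a basis $v$, divided into blocks $v_1,\dots,v_k$, such that $v_i=\sum_jB_{ij}\varphi(v_j)$ with $B_{ii}$ invertible and
\begin{equation}\label{eq:basis}
|B_{ii}|_0=|B_{ii}^{-1}|_0^{-1}=q^{s_i},\qquad |B_{ij}|_0<q^{s_1}\quad(i\ne j).
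\end{equation}
\end{lem}

\begin{proof}
Pass to a power for which each graded piece of the slope filtration of $M_\E$ has a basis satisfying \eqref{eq:pure}. Lift these bases to blocks $v_1,\dots,v_k$ in $M_\E$. Then the $B_{ii}$ are as required, and $B_{ij}=0$ for $j>i$. Replacing each $v_i$ by $p^{ni}v_i$ multiplies $B_{ij}$ by $p^{n(i-j)}$. For large $n$, this gives a basis $v$ of $M_\E$ satisfying \eqref{eq:basis}.

Replacing $v$ by $Uv$ changes $B$ into $UB\sigma(U)^{-1}$, which still satisfies \eqref{eq:basis} when $|U-1|_0$ is small enough. Since $M$ is dense in $M_\E$, there is such a $U$ for which the entries of $Uv$ lie in $M$.
\end{proof}

\section{Frobenius equation and log-growth}\label{sec:Frob}

No connection is involved in this section.

\begin{thm}\label{thm:Frob}
Let $M$ be a $\sigma$-module over $\Ed$. Let $f$ be a non-zero $\Ed$-linear map from $M$ to $\Rl$ or $\RL$ such that $f\circ\varphi=\sigma\circ f$. Then there is a generic slope $s$ of $M$ such that
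\begin{equation}\label{eq:N}
N(m):=\limsup_{r\downarrow0}\,r^s|f(m)|_r
\end{equation}
is finite for every $m\in M$ and non-zero for some $m$. In particular, $f(M)\subset\Fil_\lambda$ if and only if $\lambda\ge s$.
\end{thm}

We call $s$ the \emph{order} of $f$.

\begin{proof}
Pass to a power, take a basis as in Lemma~\ref{lem:basis}, and put $y:=f(v)$ and $y_i:=f(v_i)$. Then $y\ne0$ and
\begin{equation}\label{eq:Frob}
y_i=\sum_jB_{ij}\,\sigma(y_j).
\end{equation}
By Lemma~\ref{lem:norm}, we can choose $C>0$, and then $r_0>0$, so that for $0<r\le r_0$ the series in $y$ converge on $|x|=e^{-r}$ and
\begin{gather*}
|\sigma(y_i)|_{r/q}=|y_i|_r,\qquad |B_{ii}^{\pm1}|_{r/q}\le q^{\pm s_i}e^{Cr},\\
|B_{ij}|_{r/q}<q^{s_1}e^{-Cr}\quad(i\ne j),\qquad q^{s_i}e^{Cr}<q^{s_j}e^{-Cr}\quad(i<j).
\end{gather*}
Say that the index $i$ is \emph{dominant at $r$} if $|y_i|_r=|y|_r$. For $0<r\le r_0$, equation \eqref{eq:Frob} gives
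\begin{align}
|y_i|_{r/q}&\le q^{s_i}e^{Cr}|y|_r&&\text{for every }i,\label{eq:up}\\
|y_i|_{r/q}&\ge q^{s_i}e^{-Cr}|y|_r&&\text{if $i$ is dominant at }r.\label{eq:low}
\end{align}
Indeed, every term on the right of \eqref{eq:Frob} obeys the bound in \eqref{eq:up}. If $i$ is dominant at $r$, then the diagonal term has norm at least $|B_{ii}^{-1}|_{r/q}^{-1}\,|y_i|_r\ge q^{s_i}e^{-Cr}|y|_r$, and all the other terms are strictly smaller.

Let $j$ be the largest index that is dominant at some point of $(0,r_0]$, and let $r_1$ be such a point. Put $s:=s_j$ and $F(r):=r^s|y|_r$. By Lemma~\ref{lem:norm}~(i), it is enough to show that $0<\limsup_{r\downarrow0}F(r)<\infty$.

\emph{Upper bound.} Let $0<r\le r_0$. Some $i\le j$ is dominant at $r/q$, so \eqref{eq:up} gives $F(r/q)\le e^{Cr}F(r)$. Since $\sum_{n\ge0}q^{-n}\le2$, iteration gives
\[
F(r/q^n)\le e^{2Cr_0}F(r)\qquad(n\ge0).
\]
The function $F$ is bounded on $[r_0/q,r_0]$. It is therefore bounded on $(0,r_0]$.

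\emph{Lower bound.} Suppose that $j$ is dominant at some $r\le r_0$. By \eqref{eq:up} and \eqref{eq:low}, we have $|y_i|_{r/q}<|y_j|_{r/q}$ for $i<j$. By the choice of $j$, no $i>j$ is dominant at $r/q$. So $j$ is dominant at $r/q$, and \eqref{eq:low} gives $F(r/q)\ge e^{-Cr}F(r)$. Starting from $r_1$, we obtain
\[
F(r_1/q^n)\ge e^{-2Cr_0}F(r_1)>0\qquad(n\ge0).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In case (I), replacing $M$ by $\Ed\otimes M$ changes neither $M_\E$ nor $\Sol(M)$ with its two filtrations. So we assume that $M$ is defined over $\Ed$. Each $\Sol_\lambda(M)$ is a $\sigma$-submodule of $\Sol(M)$. This follows from \eqref{eq:sol}, because $\varphi(M)$ spans $M$ and $\Fil_\lambda$ is a $\sigma$-stable $\Ed$-subspace.

\subsection{Rationality and right continuity}\label{subsec:i}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
Let $W\ne0$ be a $\sigma$-submodule of $\Sol(M)$. The evaluation map
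\[
M\otimes_KW\to\Rl,\qquad m\otimes f\mapsto f(m)
\]
is non-zero, and it commutes with Frobenius by \eqref{eq:sol}. Let $s(W)$ be its order. By Theorem~\ref{thm:Frob}, $s(W)$ is the sum of a generic slope of $M$ and a slope of $W$, hence is rational, and
\begin{equation}\label{eq:W}
W\subset\Sol_\lambda(M)\iff\lambda\ge s(W).
\end{equation}

Now fix $\lambda$ and take $W:=\Sol_{\lambda+}(M)$. If $W=0$, there is nothing to prove. Otherwise \eqref{eq:W} gives $s(W)\le\mu$ for every $\mu>\lambda$. Thus $s(W)\le\lambda$ and $W=\Sol_\lambda(M)$, which is right continuity. If $s(W)<\lambda$, then $W=\Sol_{\lambda-}(M)$ and $\lambda$ is not a break. So if $\lambda$ is a break, then $\lambda=s(W)$.
\end{proof}

This completes the proof of the Main Theorem. The rest of the paper concerns part (ii).

\subsection{The bounded quotient defined by a solution}\label{subsec:quot}

The first lemma is well known and goes back to Dwork. We include a proof.

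\begin{lem}\label{lem:pure}
A pure $(\sigma,\nabla)$-module over $\E$ is bounded.
\end{lem}

\begin{proof}
Pass to a power and choose a basis $v=B\varphi(v)$ with $|B|_0|B^{-1}|_0=1$. We use the notation of \S~\ref{subsec:bq}. Put $c:=\partial(\sigma(x))$, so that $|c|_0<1$. Extend $\sigma$ to $\E[\![z]\!]$ by
\[
\sigma(z):=\tau(\sigma(x))-\sigma(x)=cz+\cdots.
\]
Then $\sigma\tau=\tau\sigma$. Applying $\partial$ to $v=B\varphi(v)$ gives $G_1B=\partial B+cB\sigma(G_1)$. It follows that $\tau(B)\sigma(Y)B^{-1}$ satisfies \eqref{eq:Y}, and so
\[
Y=\tau(B)\,\sigma(Y)\,B^{-1}.
\]
The coefficients of $\sigma(z)$ have norm at most $1$, and those of $\tau(B)$ have norm at most $|B|_0$. Comparing the coefficients of $z^i$ for $i\ge1$, we get
\[
|G_i|_0\le\max\{|G_0|_0,\dots,|G_{i-1}|_0,\ |c|_0^i\,|G_i|_0\}.
\]
Since $G_0=1$, induction gives $|G_i|_0\le1$ for all $i$.
\end{proof}

\begin{prop}\label{prop:PBQ}
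In Theorem~\ref{thm:Frob}, suppose that $M$ is a PBQ $(\sigma,\nabla)$-module and that $f$ commutes with $\partial$. Then the order $s$ of $f$ is the highest generic slope $\lmax$ of $M$.
\end{prop}

\begin{proof}
The function $N$ of \eqref{eq:N} satisfies the ultrametric inequality. For $a\in\Ed$, $m\in M$ and $n\ge0$, the three parts of Lemma~\ref{lem:norm} give
\begin{equation}\label{eq:semi}
N(am)=|a|_0N(m),\qquad N(\varphi m)=q^{-s}N(m),\qquad N(\partial^nm/n!)\le N(m).
\end{equation}
In particular, $N$ is at most a constant times the supremum norm attached to a basis of $M$. So $N$ extends by continuity to a seminorm on $M_\E$, and \eqref{eq:semi} still holds there. The kernel of this seminorm is a proper subspace stable under $\varphi$ and $\partial$. Let $Q\ne0$ be the quotient by it.

Since $\E$ is complete, the norm $N$ on $Q$ is equivalent to the supremum norm attached to any basis. The last relation in \eqref{eq:semi} therefore shows that $Q$ is bounded. The quotient $M_\E/S_{\lmax-}(M_\E)$ is pure of slope $\lmax$, so it is bounded too, by Lemma~\ref{lem:pure}. Both modules are thus non-zero quotients of the pure module $M_\E/M_\E^0$. Hence $Q$ is pure of slope $\lmax$.

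Consequently, some power $\varphi^h$ multiplies a supremum norm on $Q$ by $q^{-h\lmax}$. It multiplies the equivalent norm $N$ by $q^{-hs}$. Iterating $\varphi^h$ on a non-zero vector shows that $s=\lmax$.
\end{proof}

\subsection{Comparison with the slope filtration}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
If $W:=S_{\lambda-\lmax}(\Sol(M))$ is non-zero, then $s(W)\le\lmax+(\lambda-\lmax)=\lambda$. So $W\subset\Sol_\lambda(M)$ by \eqref{eq:W}.

Suppose that $M$ is PBQ. For the opposite inclusion, we must show that every slope $\mu$ of $\Sol_\lambda(M)$ is at most $\lambda-\lmax$. By the Dieudonn\'e--Manin theorem, there are $h\ge1$ with $h\mu\in\mathbb{Z}$ and a non-zero $f\in L\otimes_K\Sol_\lambda(M)$ with $\varphi^h(f)=q^{h\mu}f$. The map $L\otimes_K\Rl\to\RL$ is injective, as one sees coefficient by coefficient. So $f$ is a non-zero $\Ed$-linear map $M\to\RL$. It commutes with $\partial$, and $|f(m)|_r=O(r^{-\lambda})$ for all $m$. By \eqref{eq:sol},
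\[
f\circ(q^{h\mu}\varphi^h)=\sigma^h\circ f.
\]
The $(\sigma^h,\nabla)$-module $(M,q^{h\mu}\varphi^h,\partial)$ has highest generic slope $\lmax+\mu$. It is PBQ, because $M_\E^0$ depends only on $\partial$. By Proposition~\ref{prop:PBQ}, the order of $f$ is $\lmax+\mu$. Therefore $\lmax+\mu\le\lambda$.
\end{proof}

\end{document}
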